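\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}

\title[Negative Isotropic Curvature]{On Complete Metrics of Negative Isotropic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every manifold of dimension at least four carries a complete metric of negative isotropic curvature. This was known for closed orientable four-manifolds. Along the way we construct, for every $d \geq 2$, a closed hyperbolic $d$-manifold which embeds smoothly in $\R^{d+2}$.
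\end{abstract}

\subjclass[2020]{Primary 53C21; Secondary 53C18, 57R40}

\maketitle

\section{\large Introduction}

This paper concerns the existence problem for negative isotropic curvature. Let $(M,g)$ be a Riemannian manifold of dimension $n \geq 4$, with curvature tensor $R$ and sectional curvatures $K_{ij} = R_{ijij}$. The metric has \emph{negative isotropic curvature} if
\begin{equation} \label{nic}
K_{13} + K_{14} + K_{23} + K_{24} - 2 R_{1234} < 0
\end{equation}
for all orthonormal vectors $e_1, e_2, e_3, e_4$. The problem is to decide which manifolds carry such a metric.

Isotropic curvature was introduced by Micallef and Moore \cite{MM}. They proved that a closed simply connected manifold satisfying the opposite inequality is a homotopy sphere. The positive condition later became central in the theory of Ricci flow, see \cite{Hamilton, BS, Brendle}.

On the negative side, two kinds of behavior occur. A complete manifold of negative sectional curvature is aspherical. In contrast, negative scalar curvature and negative Ricci curvature impose no topological restriction when $n \geq 3$, by the work of Aubin \cite{Aubin}, Gao and Yau \cite{GY} and Lohkamp \cite{Lohkamp}. Seshadri \cite{Seshadri} proved that every closed orientable four-manifold has a metric satisfying \eqref{nic}. To our knowledge the case $n \geq 5$ has remained open, even for spheres.

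There is a real difference between the two cases. When $n = 4$, condition \eqref{nic} is a single inequality between the scalar curvature and an extreme eigenvalue of the Weyl tensor. It can therefore be obtained from an integral inequality by a conformal change. When $n \geq 5$, condition \eqref{nic} makes the Einstein tensor positive definite. This rules out small compactly supported perturbations of the flat metric, such as those available for Ricci curvature (see Remark \ref{noislands}).

Our main result solves the problem in all dimensions.

\begin{thm} \label{main}
Every smooth manifold without boundary of dimension $n \geq 4$ admits a smooth complete metric of negative isotropic curvature.
\end{thm}

One step of the proof resembles the barrier method for the fully nonlinear Loewner--Nirenberg problem, in the form used by Sui \cite{Sui}, following Loewner and Nirenberg \cite{LN} and Gonz\'alez, Li and Nguyen \cite{GLN}. In that method one takes conformal factors depending on the distance $\rho$ to a submanifold, and combines them with a global admissible metric. Near a submanifold of codimension $m$, the metric $\rho^{-2} g$ is modeled on $\mathbb{H}^{n-m+1} \times S^{m-1}$, and the criterion of \cite{Sui} asks whether the curvature of this product lies in the given cone. For \eqref{nic} it does so exactly when $m \leq 2$. Our second result is the corresponding statement of Loewner--Nirenberg type. It also shows that the conformal class has to be changed only in an arbitrarily small set.

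\begin{thm} \label{conformal}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n \geq 4$. Let $\Omega \subset M$ be a domain whose boundary is a finite, possibly empty, disjoint union of smooth closed submanifolds of codimension $1$ or $2$. For any nonempty open set $U \subset \Omega$, there is a smooth complete metric $\tilde g$ on $\Omega$ which has negative isotropic curvature and is conformal to $g$ outside $U$. Moreover,
\[ \rho^2 \, \tilde g \rightarrow g \quad \text{ as } x \rightarrow \partial \Omega, \]
where $\rho$ is the distance to $\partial \Omega$.
\end{thm}

As global conformal factor we use a large multiple of a Morse function. Morse functions were used to construct admissible conformal metrics by Yuan \cite{Yuan}, see also Fang and Gursky \cite{FG}. The resulting metric satisfies \eqref{nic} away from the critical points. A barrier depending on the distance to the descending disc reduces a critical point of index $j$ to a maximum point in dimension $j$. At a maximum point a conformal change cannot help, and we insert a perturbed product of a hyperbolic manifold with a flat annulus. The following theorem lets us do this without changing the topology.

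\begin{thm} \label{embedding}
For every $d \geq 2$ there is a closed hyperbolic $d$-manifold $X$ such that $X \times D^2$ embeds smoothly in $\R^{d+2}$.
\end{thm}

To prove Theorem \ref{embedding}, we first construct the complement up to homotopy and then realize it by surgery, following the method of Browder \cite{Browder1}. The obstructions are torsion. As in Sullivan's theorem on stable parallelizability \cite{Sullivan}, they are removed by passing to a finite cover. The main point is to find enough covers which embed fiberwise in the product of the base with a two-disc. For this we use the special cube complexes of Haglund and Wise \cite{HW1, HW2}.

Section 2 contains the conformal barriers. Theorem \ref{embedding} is proved in section 3, and the perturbed product is constructed in section 4. In section 5 we prove Theorem \ref{main} and Theorem \ref{conformal}.

\section{Conformal deformation near critical points}

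\subsection{Preliminaries}~

Extend the metric complex bilinearly to $TM \otimes \mathbb{C}$. A complex two-plane $\sigma$ is \emph{isotropic} if the metric vanishes identically on it. Such a plane has a unitary basis
\[ \zeta = \frac{e_1 + i e_2}{\sqrt 2}, \quad \eta = \frac{e_3 + i e_4}{\sqrt 2}, \]
where $e_1, \ldots, e_4$ are real and orthonormal. Let $\mathcal{R}$ be the curvature, viewed as a symmetric bilinear form on bivectors, and put
\[ \omega = \zeta \wedge \eta, \quad K_g(\sigma) = \mathcal{R}(\omega, \overline{\omega}). \]
Then $4 K_g(\sigma)$ is the left side of \eqref{nic}. We call $g$ \emph{admissible} if $K_g(\sigma) < 0$ for all isotropic planes $\sigma$. In dimension at most three there are no isotropic planes, so every metric is admissible.

For a real symmetric tensor $T$ and a function $u$, we write
\[ \tr_\sigma T = \frac12 \sum_{a=1}^4 T(e_a, e_a), \quad |du|_\sigma^2 = \tr_\sigma (du \otimes du) \leq \frac12 |du|^2. \]
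Isotropic planes depend only on the conformal class. For $g_u = e^{2u} g$, the transformation law of the curvature tensor gives
\begin{equation} \label{law}
e^{2u} K_{g_u}(\sigma) = K_g(\sigma) - \tr_\sigma \nabla^2 u + |du|_\sigma^2 - |du|^2,
\end{equation}
and hence
\begin{equation} \label{basic}
e^{2u} K_{g_u}(\sigma) \leq K_g(\sigma) - \tr_\sigma \nabla^2 u - \frac12 |du|^2.
\end{equation}

We denote the Euclidean metric by $g_E$.

\begin{defn}
Let $0 \leq j \leq n$. A \emph{model of index $j$ in dimension $n$} is an admissible metric on $\R^j_x \times \R^{n-j}_y$ which equals $e^{2(|y|^2 - |x|^2)} g_E$ outside a compact set.
\end{defn}

Given a metric $g$ and a Morse function $f$, we call a critical point $p$ \emph{standard} if it is the center of a coordinate ball $B_p$ in which $f = f(p) + |y|^2 - |x|^2$ and $g$ is a constant multiple of $g_E$. This can always be arranged by changing $g$ near $p$.

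\begin{lemma} \label{insert}
Let $p$ be a standard critical point of index $j$, and suppose that there is a model of index $j$ in dimension $n$. For all large $N$, the metric $e^{2Nf} g$ can be changed in the concentric ball of half the radius so that it becomes admissible on $B_p$.
\end{lemma}

\begin{proof}
In the coordinates $(x', y') = \sqrt{N} (x, y)$, the metric is a constant multiple of $e^{2(|y'|^2 - |x'|^2)} g_E$, and the radius of the ball tends to infinity with $N$. Replace the metric by the same multiple of the model.
\end{proof}

\begin{prop} \label{morse}
Let $(Q,g)$ be a compact $n$-manifold, possibly with boundary. Let $f$ be a Morse function whose critical points are interior and standard. Suppose that models exist in dimension $n$ for all the indices which occur. Let $U$ be a neighborhood of the critical set. For all large $N$, there is an admissible metric on $Q$ which equals $e^{2Nf} g$ outside $U$.
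\end{prop}

\begin{proof}
Choose the balls $B_p$ disjoint and contained in $U$. Outside them $|df|$ has a positive lower bound, so for $u = Nf$ the right side of \eqref{basic} is at most $C + CN - cN^2$ with $c > 0$. Inside them we apply Lemma \ref{insert}.
\end{proof}

\subsection{A barrier along the descending disc}~

The next result reduces the construction of models to the case of a maximum point.

\begin{prop} \label{raise}
If there is a model of index $j$ in dimension $j$, then there is a model of index $j$ in every dimension $n > j$.
\end{prop}

\begin{proof}
Write the given model as $e^{-2|x|^2} h$, where $h = dx^2$ outside a compact subset of $\R^j$. Take a smooth function $0 \leq \chi(y) \leq 1$ with compact support which equals $1$ near $y = 0$. Define
\[ g_0 = \chi h + (1 - \chi) \, dx^2 + dy^2, \quad g_1 = e^{-2|x|^2} g_0. \]
Let $r^2 = |x|^2 + |y|^2$, and fix $r_0 \geq 6$ such that $g_0 = g_E$ for $r \geq r_0$.

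The submanifold $D = \{ y = 0 \}$ is totally geodesic for $g_1$, because $y \mapsto -y$ is an isometry near $D$. Its induced metric is the given model. Hence $K_{g_1}(\sigma) < 0$ whenever $\sigma$ is tangent to $D$.

Let $\rho = |y|$, which is the $g_0$-distance to $D$. Near $D$ we have $\nabla^2_{g_0} \rho^2 = 2 \, dy^2$. With $w = -|x|^2$, the forms $dw$ and $d\rho^2$ are orthogonal, so
\[ \nabla^2_{g_1} \rho^2 = \nabla^2_{g_0} \rho^2 - dw \otimes d\rho^2 - d\rho^2 \otimes dw. \]
By the Cauchy--Schwarz inequality, on $\{ r \leq r_0 \}$ we have
\[ \nabla^2_{g_1} \rho^2 \geq dy^2 - C \rho^2 g_1, \quad |d \rho^2|^2_{g_1} \geq c \rho^2 \]
with $c > 0$. Apply \eqref{basic} to $g_1$ and $u = a_0 \rho^2$. For a large constant $a_0$, its right side is at most
\[ K_{g_1}(\sigma) - a_0 \tr_\sigma dy^2 + 2 C a_0 \rho^2 - \frac{c}{2} a_0^2 \rho^2 \leq K_{g_1}(\sigma) - a_0 \big( \tr_\sigma dy^2 + \rho^2 \big). \]
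The last bracket is nonnegative, and it vanishes only if $\sigma$ is tangent to $D$. By compactness we can fix $a_0 \geq 1$ such that $e^{2 a_0 \rho^2} g_1$ is admissible on $\{ r \leq r_0 \}$.

Next choose a smooth function $a(r) \geq 1$ with
\[ a = a_0 \text{ for } r \leq r_0, \quad a = 1 \text{ for large } r, \quad r |a'| + r^2 |a''| \leq 1. \]
A slowly varying function of $\log r$ will do. Put $u = a(r) |y|^2 - |x|^2$. On $\{ r \geq r_0 \}$ we have $|du| \geq r$ and $\nabla^2 u \geq -7 g_E$. For $e^{2u} g_E$, the right side of \eqref{basic} is therefore at most $14 - r^2/2 < 0$ there. Thus $e^{2u} g_0$ is the required model.
\end{proof}

\begin{rem} \label{noislands}
Let $n \geq 5$ and suppose that $K_g(\sigma) \leq 0$ for all isotropic $\sigma$. The sum of the sectional curvatures of a tangent hyperplane is a positive multiple of the mean of its isotropic curvatures. Hence the Einstein tensor $G = \mathrm{Ric} - \frac12 \mathrm{scal} \cdot g$ is nonnegative. Suppose in addition that $g$ is flat outside a compact set and has a function $\phi$ with $\nabla^2 \phi > 0$. Since $G$ is divergence free, $\int \langle G, \nabla^2 \phi \rangle = 0$, so $G = 0$. Then the scalar curvature vanishes, and so do all isotropic curvatures. Thus no small compactly supported perturbation of $g_E$ can create negative isotropic curvature without creating positive isotropic curvature as well.
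\end{rem}

\section{Hyperbolic manifolds of codimension two in Euclidean space}

In this section we prove Theorem \ref{embedding}. Closed orientable surfaces embed in $\R^3$, so we assume that $d \geq 3$ and put $n = d + 2 \geq 5$. We shall embed a hyperbolic manifold with totally geodesic boundary, and then take its double. The boundary is what makes the complement simply connected.

\subsection{Preliminaries}~

The right-angled Artin group $A_\Gamma$ of a finite graph $\Gamma$ has one generator for each vertex, subject to the relations that adjacent generators commute. A subgroup is a \emph{virtual retract} if it is a retract of a subgroup of finite index. A group $G$ is \emph{good} if the map to its profinite completion induces isomorphisms on cohomology with finite coefficients. In that case every class in $H^j(G; \Z/p)$ with $j > 0$ vanishes on a subgroup of finite index.

We use the following known results.
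\begin{enumerate}
\item[(a)] Closed arithmetic hyperbolic $d$-manifolds of simplest type exist for every $d$. Each has a finite cover containing an embedded two-sided totally geodesic closed hypersurface \cite{Millson}.
\item[(b)] Their fundamental groups are virtually compact special \cite{HW2, BHW}. A quasiconvex subgroup of a virtually compact special hyperbolic group is virtually compact special. Every virtually compact special group has a subgroup of finite index which is a virtual retract of some $A_\Gamma$ \cite{HW1}; see also \cite[Section 2]{MZ}.
\item[(c)] A virtual retract of $A_\Gamma$ is good, and so are its subgroups of finite index \cite[Proposition 3.8 and Lemma 3.1]{MZ}.
\item[(d)] Every closed hyperbolic manifold has a stably parallelizable finite cover \cite{Sullivan}.
\end{enumerate}

Take a stably parallelizable manifold as in (a), cut it along the hypersurface, and choose a component. Its fundamental group is quasiconvex in the original group. After passing to a finite cover, we obtain a compact connected hyperbolic $d$-manifold $Y_0$ with the following properties: its boundary is nonempty and totally geodesic, it is stably parallelizable, and $\pi_1 Y_0$ is a virtual retract of some $A_\Gamma$.

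\subsection{Covers which embed fiberwise}~

\begin{defn}
A subgroup of a group $G$ is \emph{elementary} if it is the preimage of a subgroup of finite index under a homomorphism from $G$ to a finitely generated free group. A subgroup is \emph{tame} if it is the last term of a finite chain $G = G_0 \supset G_1 \supset \cdots \supset G_l$ in which each term is elementary in the preceding one.
\end{defn}

The preimage of a tame subgroup under any homomorphism is tame. It follows that conjugates and finite intersections of tame subgroups are tame.

\begin{lemma} \label{tame}
If $G$ is a virtual retract of $A_\Gamma$, then every subgroup of finite index in $G$ contains a tame subgroup of $G$.
\end{lemma}

\begin{proof}
First let $G = A_\Gamma$, and let $H$ be a normal subgroup of finite index. We use induction on the number of vertices. If $\Gamma$ is complete, then $G = \Z^l$, and the subgroups $(q\Z)^l$ are tame.

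Otherwise choose two nonadjacent vertices $v_1$, $v_2$. Let $A_k$ be the subgroup generated by the vertices other than $v_k$. Then
\[ G = A_1 *_{A_1 \cap A_2} A_2, \]
and killing $v_k$ defines a retraction $r_k : G \rightarrow A_k$. By induction, $H \cap A_k$ contains a tame subgroup $T_k$ of $A_k$. Let $T$ be the intersection of all conjugates of $r_1^{-1}(T_1) \cap r_2^{-1}(T_2)$. It is tame and normal in $G$, and $T \cap A_k \subset T_k \subset H$.

Consider the action of $T$ on the Bass--Serre tree of the amalgam. Since $T$ and $H$ are normal, all vertex stabilizers lie in $H$. The quotient of $T$ by the subgroup which they generate is the fundamental group of the finite quotient graph, and so it is free. Hence $T \cap H$ is elementary in $T$, and therefore tame in $G$.

In general, let $r : A' \rightarrow G$ be a retraction, where $A'$ has finite index in $A_\Gamma$. If $G'$ has finite index in $G$, then $r^{-1}(G')$ contains a tame subgroup $T$ of $A_\Gamma$. The subgroup $T \cap G$ is tame in $G$ and lies in $G'$.
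\end{proof}

\begin{prop} \label{tower}
There is a sequence of connected finite covers $Y_0 \leftarrow Y_1 \leftarrow \cdots$ with the following properties.
\begin{enumerate}
\item The manifold $V_{i+1} = Y_{i+1} \times D^2$ embeds in the interior of $V_i = Y_i \times D^2$, by a map homotopic to the covering projection.
\item For every $j > 0$, the group $\varinjlim H^j(Y_i; \Z)$ is a $\Q$-vector space.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\pi_1 Y_0$ has countably many subgroups of finite index. By Lemma \ref{tame} there is a chain $\pi_1 Y_0 = G_0 \supset G_1 \supset \cdots$, with each term elementary in the preceding one, which eventually enters all of them. Let $Y_i$ be the corresponding covers.

The cover $\pi : Y_{i+1} \rightarrow Y_i$ is a component of the pullback of a finite cover of a wedge of circles. Every permutation is realized by a braid. Hence a finite cover of a wedge of circles has a map to the open unit disc which is injective on each fiber. Pulling back and smoothing, we obtain a smooth map $b : Y_{i+1} \rightarrow \operatorname{int} D^2$ which is injective on the fibers of $\pi$. For small $\delta > 0$,
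\[ (y, z) \mapsto \big( \pi(y), \, b(y) + \delta z \big) \]
is an embedding of $V_{i+1}$ in $V_i$. Pushing it into the interior along a collar proves (1).

The $Y_i$ are aspherical. By (c), $\varinjlim H^j(Y_i; \Z/p) = 0$ for all $j > 0$ and all primes $p$. The map $H^0(Y_i; \Z) \rightarrow H^0(Y_i; \Z/p)$ is onto. The Bockstein sequence now shows that multiplication by $p$ is bijective on $\varinjlim H^j(Y_i; \Z)$ for $j > 0$. This proves (2).
\end{proof}

\subsection{Construction of the complement}~

Fix a stable framing of $V_0$. It restricts to all $V_i$ and $\partial V_i$. Write $V_0 = F \times [0,1]$, where $F = Y_0 \times [0,1]$, and attach a cone to $V_0$ along $F \times \{ 1 \}$. The resulting finite complex $P$ is contractible. Define
\[ Z_i = P \setminus \operatorname{int} V_i, \]
where $\operatorname{int} V_i = V_i \setminus \partial V_i$. Then $Z_0 \subset Z_1 \subset \cdots$, and
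\[ Z_0 \simeq F / \partial F \simeq \Sigma ( Y_0 / \partial Y_0 ) \]
is a suspension.

Since $Y_i$ is connected and has nonempty boundary, $V_i$ has a handle decomposition with indices at most $d - 1 = n - 3$. Dually, $P$ is obtained from $Z_i$, up to homotopy, by attaching cells of dimension at least three. Hence every $Z_i$ is simply connected. By excision and Lefschetz duality,
\begin{equation} \label{dual}
\widetilde H_j(Z_i) \cong H_{j+1}(P, Z_i) \cong H_{j+1}(V_i, \partial V_i) \cong H^{n-1-j}(Y_i).
\end{equation}
Under these isomorphisms the inclusion $Z_i \subset Z_{i+1}$ corresponds to pullback by the covering map. In particular $H_j(Z_i) = 0$ for $j \geq n$, and $H_{n-1}(Z_i) \cong \Z$ is generated by $[\partial V_i] = [\partial V_0]$.

\begin{lemma} \label{spherical}
For some $i$, the inclusion $\partial V_i \rightarrow Z_i$ is stably framed bordant to a map $\alpha : S^{n-1} \rightarrow Z_i$, where the sphere has the framing which extends over the disc.
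\end{lemma}

\begin{proof}
Let $Z_\infty$ be the direct limit of the $Z_i$. It is simply connected. By \eqref{dual} and Proposition \ref{tower}, $H_j(Z_\infty)$ is a $\Q$-vector space for $0 < j < n-1$, and $H_{n-1}(Z_\infty) \cong \Z$ is generated by $[\partial V_0]$.

Let $Z_\infty \rightarrow Z_\Q$ be the rationalization, regarded as an inclusion. We have $H_j(Z_\Q, Z_\infty) = 0$ for $j < n-1$. By the relative Hurewicz theorem,
\begin{equation} \label{hurewicz}
\pi_{n-1}(Z_\Q, Z_\infty) \cong H_{n-1}(Z_\Q, Z_\infty).
\end{equation}
A simply connected suspension is rationally a wedge of spheres. Thus a nonzero multiple of $[\partial V_0]$ is spherical in $Z_0$. Therefore the image of $[\partial V_0]$ in $H_{n-1}(Z_\Q)$ is the Hurewicz image of an element of $\pi_{n-1}(Z_\Q)$. By \eqref{hurewicz}, this element lifts to some $\alpha \in \pi_{n-1}(Z_\infty)$. Since $\Z \rightarrow \Q$ is injective, $\alpha$ represents $[\partial V_0]$.

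The stable homotopy groups of spheres $\pi^s_l$ are finite for $l > 0$. Hence
\[ \widetilde H_j (Z_\infty; \pi^s_{n-1-j}) = 0 \quad \text{ for } j < n-1. \]
By the Atiyah--Hirzebruch spectral sequence, the reduced framed bordism group of $Z_\infty$ in degree $n-1$ injects into $H_{n-1}(Z_\infty)$. Both $\partial V_0$ and $S^{n-1}$ bound framed manifolds, so they define reduced classes. These classes are therefore equal.

By compactness, $\alpha$ and the bordism lie in some $Z_i$. Finally, $V_0 \setminus \operatorname{int} V_i$ is a framed bordism in $Z_i$ between $\partial V_i$ and $\partial V_0$.
\end{proof}

\subsection{Existence of the embedding}~

We recall the theorem of simply connected surgery \cite[Chapter II, \S 1]{Browder2}. Consider a degree one normal map from a compact $n$-manifold, $n \geq 5$, to a Poincar\'e pair $(Z, \partial Z)$ with $Z$ simply connected. Suppose that it is a homology equivalence on the boundary. Then it is normally bordant, relative to the boundary, to a homotopy equivalence, provided that one obstruction vanishes. The obstruction is zero for odd $n$. For even $n$ it is additive, and every value is realized by a normal map to the disc from a plumbing whose boundary is a homotopy sphere.

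\begin{proof}[Proof of Theorem \ref{embedding}]
Take $i$ and $\alpha$ from Lemma \ref{spherical}. Let $V = V_i$, let $Z \simeq Z_i$ be the mapping cylinder of $\alpha$, and put $\partial Z = \partial V \sqcup S^{n-1}$.

Since $H_n(Z) = 0$, there is a unique class $[Z] \in H_n(Z, \partial Z)$ with boundary $[S^{n-1}] - [\partial V]$. The space $V \cup_{\partial V} Z \simeq P$ is contractible. Thus $(V \cup Z, S^{n-1})$ is a Poincar\'e pair with fundamental class $[V] + [Z]$. So is $(V, \partial V)$. By the five lemma, $(Z, \partial Z)$ satisfies Poincar\'e duality with fundamental class $[Z]$; this is the sum theorem of \cite[Chapter I, \S 3]{Browder2}.

The bordism in Lemma \ref{spherical} is a stably framed manifold $C$ with a map $(C, \partial C) \rightarrow (Z, \partial Z)$ which is the identity on the boundary. By the uniqueness of $[Z]$ it has degree one, and it is a normal map for the trivial bundle over $Z$. We cancel its surgery obstruction by a boundary connected sum with a plumbing along the component $S^{n-1}$. After surgery we obtain a compact manifold $C'$ and a homotopy equivalence $C' \rightarrow Z$ which is the identity on $\partial V$. The other boundary component of $C'$ is a homotopy sphere.

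The manifold $V \cup_{\partial V} C'$ is homotopy equivalent to $P$. Its interior is therefore contractible and simply connected at infinity. By Stallings' theorem \cite{Stallings}, such a manifold of dimension $n \geq 5$ is diffeomorphic to $\R^n$. Hence $Y_i \times D^2$ embeds in $\R^n$.

Let $X$ be the double of $Y_i$. It is a closed hyperbolic manifold, and it is diffeomorphic to the boundary of $Y_i \times [0,1]$ with corners rounded. A collar of this boundary, multiplied by an interval, gives an embedding $X \times D^2 \subset Y_i \times D^2 \subset \R^n$.
\end{proof}

\section{Admissible metrics on the product with a cylinder}

Throughout this section, $(X, g_X)$ is a closed hyperbolic manifold of dimension $n - 2 \geq 2$. We use coordinates $(x, s, \theta)$ on $X \times \R \times S^1$, and start from the product metric
\[ g_* = g_X + ds^2 + d\theta^2. \]

\subsection{Isotropic planes in the product}~

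Let $e_1, e_2$ be the standard basis of $\R^2$. Write the unit bivector of an isotropic plane $\sigma$ in the complexification of $\R^2 \oplus T_x X$ as
\[ \omega = \lambda \, e_1 \wedge e_2 + e_1 \wedge \xi_1 + e_2 \wedge \xi_2 + \omega_X, \]
where $\xi_1$, $\xi_2$ and $\omega_X$ are tangent to $X$. All norms below are Hermitian. We have $K_{g_*}(\sigma) = - |\omega_X|^2$, so $g_*$ fails to be admissible exactly on the planes with $\omega_X = 0$.

\begin{lemma} \label{algebra}
We have $|\lambda| \leq |\omega_X|$. Every real symmetric form $T$ on $T_x X$ satisfies
\[ \big| T(\xi_1, \overline{\xi}_1) - T(\xi_2, \overline{\xi}_2) \big| \leq 3 \, |T| \, |\omega_X|^2. \]
If $\omega_X = 0$, then $\xi_2 = \pm i \xi_1$ and $|\xi_1|^2 = \frac12$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the matrix with columns $\xi_1, \xi_2$. Let $J$ and $S$ be the skew matrices of $e_1 \wedge e_2$ and $\omega_X$. The skew matrix of $\omega$ is
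\[ \zeta \eta^T - \eta \zeta^T = \begin{pmatrix} \lambda J & \Xi^T \\ - \Xi & S \end{pmatrix}. \]
Its square is zero, because $\sigma$ is isotropic. Hence
\[ \Xi^T \Xi = - \lambda^2 I, \quad \Xi \, \Xi^T = S^2. \]
The Hilbert--Schmidt norm of $S$ satisfies $\| S \|^2 = 2 |\omega_X|^2$. Taking traces gives $2 |\lambda|^2 = |\tr S^2| \leq 2 |\omega_X|^2$.

Put $\xi_\pm = \xi_1 \pm i \xi_2$. Then $\Xi \, \Xi^T = \frac12 ( \xi_+ \xi_-^T + \xi_- \xi_+^T )$, and the norm of this matrix is at least $|\xi_+| |\xi_-| / \sqrt 2$. Therefore
\[ |\xi_+| \, |\xi_-| \leq \sqrt 2 \, \| S \|^2 \leq 3 |\omega_X|^2. \]
The second statement follows, since
\[ T(\xi_1, \overline{\xi}_1) - T(\xi_2, \overline{\xi}_2) = \operatorname{Re} T(\xi_+, \overline{\xi_-}). \]
If $\omega_X = 0$, then $\lambda = 0$ and one of $\xi_\pm$ vanishes. This gives the last statement.
\end{proof}

\subsection{Construction of the metric}~

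We stretch the cylinder in one direction and shrink it in the other, by an amount depending on the point of $X$. By Lemma \ref{algebra}, the main first order change in curvature is absorbed by $-|\omega_X|^2$. The second order change has the right sign on average, and we spread it evenly in $s$.

\begin{prop} \label{cylinder}
For every $N > 0$, there is an admissible metric on $X \times \R \times S^1$ which equals $e^{-2N|s|} g_*$ for all large $|s|$.
\end{prop}

\begin{proof}
{\bf Step 1.} We choose the perturbation. In Steps 1 and 2, $d$ and $\nabla^2$ are taken along $X$, and a subscript $s$ denotes a derivative in $s$.

By Nash's embedding theorem there are smooth functions $f_1, \ldots, f_l$ on $X$ with $\sum df_a \otimes df_a = g_X$. Choose even functions $\chi_1, \ldots, \chi_l, \beta \in C_c^\infty(-1,1)$ such that the $\chi_a$ are orthonormal in $L^2$ and $\int \beta = 2$. Put $\psi_0 = \sum f_a(x) \chi_a(s)$.

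The tensor $\beta g_X - 2 \, d\psi_0 \otimes d\psi_0$ is even in $s$, and its integral in $s$ is zero. Hence it equals $\partial_s^2 \gamma_0$ for a family $\gamma_0$ of symmetric tensors on $X$ with compact support in $|s| < 1$. Let $v_0(s)$ be an even function with $v_0'' = \frac14 - \beta$. Then $v_0'(s) = \frac{s}{4} - 1$ for $s \geq 1$. Define
\[ \psi = \psi_0(x, s/L), \quad \gamma = L^2 \gamma_0(x, s/L), \quad v = L^2 v_0(s/L). \]
We fix $L$ so large that
\begin{equation} \label{choice}
2 \, d\psi \otimes d\psi + \gamma_{ss} + v'' g_X = \frac14 g_X, \quad |d \psi_s|^2 \leq \frac{1}{32}.
\end{equation}
On the compact set $\{ |s| \leq 2L \}$, consider the metrics
\[ g_{\epsilon, \delta} = e^{2 \delta v} \big( g_X + 2 \delta \gamma + e^{2 \epsilon \psi} ds^2 + e^{-2 \epsilon \psi} d\theta^2 \big). \]

{\bf Step 2.} We show that $g_{\epsilon, \epsilon^2}$ is admissible on this set for small $\epsilon > 0$. Identify each tangent space isometrically with $\R^2 \oplus T_x X$ by the map
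\[ e^{-\delta v} \operatorname{diag} \big( e^{-\epsilon \psi}, \, e^{\epsilon \psi}, \, (I + 2 \delta \gamma)^{-1/2} \big). \]
The set of isotropic planes is then independent of the parameters, and the curvature form $\mathcal{R}_{\epsilon, \delta}$ is smooth in $(\epsilon, \delta)$. The constants $C$ below do not depend on $\epsilon$.

First let $\delta = 0$. The metric is a warped product with fiber $S^1$, warping function $b = e^{-\epsilon \psi}$ and base metric $\hat g = g_X + e^{2 \epsilon \psi} ds^2$. The slices $s = \text{const}$ of the base are totally geodesic. The standard formulas give
\begin{equation} \label{warped}
\begin{aligned}
\mathcal{R}_{\epsilon, 0}(\omega, \overline{\omega}) = & - |\omega_X|^2 - \big( \epsilon \nabla^2 \psi + \epsilon^2 d\psi \otimes d\psi \big) (\xi_1, \overline{\xi}_1) \\
& - b^{-1} \nabla^2_{\hat g} b \, \big( \xi_2 - \lambda e_1, \, \overline{\xi_2 - \lambda e_1} \big).
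\end{aligned}
\end{equation}
For $\xi, \xi'$ tangent to $X$ we have
\[ \begin{aligned}
b^{-1} \nabla^2_{\hat g} b \, (\xi, \xi') & = \big( - \epsilon \nabla^2 \psi + \epsilon^2 d\psi \otimes d\psi \big)(\xi, \xi'), \\
b^{-1} \nabla^2_{\hat g} b \, (\xi, e_1) & = - \ep\relax
\end{aligned} \]
```

That last display was cut off. The paper continues from the same point, with the display restated in full.

```latex
For $\xi, \xi'$ tangent to $X$ we have
\[ \begin{aligned}
b^{-1} \nabla^2_{\hat g} b \, (\xi, \xi') & = \big( - \epsilon \nabla^2 \psi + \epsilon^2 d\psi \otimes d\psi \big)(\xi, \xi'), \\
b^{-1} \nabla^2_{\hat g} b \, (\xi, e_1) & = - \epsilon \, d\psi_s(\xi) + O(\epsilon^2) |\xi|, \\
b^{-1} \nabla^2_{\hat g} b \, (e_1, e_1) & = O(\epsilon).
\end{aligned} \]
By Lemma \ref{algebra}, the two terms in \eqref{warped} containing $\nabla^2 \psi$ add up to at most $C \epsilon |\omega_X|^2$. The terms containing $\lambda$ add up to at most
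\[ 2 \epsilon |d\psi_s| |\omega_X| + C \epsilon^2 |\omega_X| + C \epsilon |\omega_X|^2. \]
By \eqref{choice}, $2 \epsilon |d\psi_s| |\omega_X| \leq \frac12 |\omega_X|^2 + \frac{1}{16} \epsilon^2$. Therefore
\begin{equation} \label{first}
\mathcal{R}_{\epsilon, 0}(\omega, \overline{\omega}) \leq - \Big( \frac12 - C \epsilon \Big) |\omega_X|^2 + \epsilon^2 \Big( \frac{1}{16} - |d\psi(\xi_1)|^2 - |d\psi(\xi_2)|^2 + C |\omega_X| \Big).
\end{equation}

Next let $\mathcal{L} = \partial_\delta \mathcal{R}_{0, \delta} |_{\delta = 0}$, so that
\[ \mathcal{R}_{\epsilon, \epsilon^2} = \mathcal{R}_{\epsilon, 0} + \epsilon^2 \mathcal{L} + O(\epsilon^3). \]
For the metric $g_* + 2 \delta \gamma$, the circle is a flat factor, and the curvature on $e_1 \wedge \xi$ is $- \delta \gamma_{ss}(\xi, \xi) + O(\delta^2)$. The conformal factor subtracts, to first order, the Kulkarni--Nomizu product of $\delta v'' ds^2$ with the metric. As $|\lambda| \leq |\omega_X|$, we obtain
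\begin{equation} \label{second}
\mathcal{L}(\omega, \overline{\omega}) \leq - \big( \gamma_{ss} + v'' g_X \big) (\xi_1, \overline{\xi}_1) + C |\omega_X|.
\end{equation}
Combining \eqref{first} and \eqref{second}, for small $\epsilon$ we have
\[ \mathcal{R}_{\epsilon, \epsilon^2}(\omega, \overline{\omega}) \leq - \frac14 |\omega_X|^2 + \epsilon^2 \Phi + C \epsilon^3, \]
where
\[ \Phi = \frac{1}{16} - |d\psi(\xi_1)|^2 - |d\psi(\xi_2)|^2 - \big( \gamma_{ss} + v'' g_X \big) (\xi_1, \overline{\xi}_1). \]
If $\omega_X = 0$, then Lemma \ref{algebra} and \eqref{choice} give $\Phi = \frac{1}{16} - \frac18 < 0$. By compactness there is $c > 0$ such that $\Phi \leq -c$ whenever $|\omega_X| \leq c$. Hence $g_{\epsilon, \epsilon^2}$ is admissible for a small $\epsilon$, which we now fix.

{\bf Step 3.} We extend the metric over the ends. For $L \leq |s| \leq 2L$ it equals $e^{2u} g_*$ with $u = \epsilon^2 v(s)$. For any function $u(s)$, formula \eqref{law} gives
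\[ e^{2u} K_{e^{2u} g_*}(\sigma) = - |\omega_X|^2 - \mu u'' - (1 - \mu) u'^2, \quad \mu = |ds|_\sigma^2 \in \big[ 0, \tfrac12 \big]. \]
This is negative wherever $u' \neq 0$ and $u'' > - u'^2$. In terms of $q = -1/u'$, it suffices that $q > 0$ and $q' > -1$.

At $s = 2L$ we have $u' < 0$ and $u'' > 0$, so both conditions hold. Extend $q$ to a smooth positive function on $[2L, \infty)$ with $q' > -1$, such that $q = 1/N$ for large $s$. This extends $u$, and we reflect it to $s \leq -2L$. Multiplying the resulting metric by a constant completes the proof.
\end{proof}

\section{Existence of complete admissible metrics}

\subsection{Existence of models}~

\begin{thm} \label{models}
There is a model of index $j$ in dimension $n$ whenever $0 \leq j \leq n$.
\end{thm}

\begin{proof}
We use induction on $n$. For $n \leq 3$ there is nothing to prove. Let $n \geq 4$. By the induction hypothesis and Proposition \ref{raise}, models of all indices $j < n$ exist in dimension $n$. It remains to treat $j = n$.

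Let $X$ be given by Theorem \ref{embedding} with $d = n-2$. Since $D^2$ contains an annulus, $W = X \times [-1,1] \times S^1$ embeds in the interior of the closed unit ball $B \subset \R^n$. Put $Q = B \setminus \operatorname{int} W$.

Let $\tau \geq 0$ be a collar coordinate for $\partial W$ in $Q$. Choose a Morse function $f$ on $Q$ with
\[ f = - |x|^2 \text{ near } \partial B, \quad f = - \tau \text{ near } \partial W, \]
and with values in $(-1, 0)$ in the interior. Every component of $Q$ meets $\partial W$, that is, $H_0(Q, \partial W) = 0$. Therefore the critical points of $-f$ of index zero can be cancelled \cite[Theorem 8.1]{Milnor}. So we may assume that $f$ has no critical point of index $n$.

Choose a metric $g$ on $Q$ which equals $g_E$ near $\partial B$, equals $g_X + d\tau^2 + d\theta^2$ near $\partial W$, and makes all critical points standard. For large $N$, Proposition \ref{morse} gives an admissible metric on $Q$ which equals
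\[ e^{-2N|x|^2} g_E \text{ near } \partial B, \qquad e^{-2N\tau} \big( g_X + d\tau^2 + d\theta^2 \big) \text{ near } \partial W. \]
Extend it by $e^{-2N|x|^2} g_E$ outside $B$. By \eqref{basic} the extension is admissible if $N > 2$.

Now restrict the metric of Proposition \ref{cylinder} to $\{ |s| \leq T \} \cong W$ with $T$ large, and multiply it by $e^{2NT}$. With $\tau = |s| - T$, it joins smoothly with the metric on $Q$. By the uniqueness of collars, we obtain an admissible metric on $\R^n$ which equals $e^{-2N|x|^2} g_E$ outside $B$. After a dilation and multiplication by a constant, it is a model of index $n$.
\end{proof}

\subsection{Proofs of the main theorems}~

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $M$ is connected. Let $f \geq 0$ be a proper Morse function. Choose a locally finite family of disjoint compact intervals $I_k$ whose interiors contain the critical values. Choose disjoint Morse coordinate balls $B_p$ at the critical points, each mapped by $f$ into some $I_k$. Finally, choose a complete metric $g$ which is a constant multiple of $g_E$ on each $B_p$. It can be obtained by enlarging any complete metric.

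Let $u = \phi(f)$, where $\phi \geq 0$ is smooth, increasing, convex, and affine on each $I_k$. Since $\phi'' \geq 0$, inequality \eqref{basic} gives
\[ e^{2u} K_{g_u}(\sigma) \leq K_g(\sigma) - \phi' \tr_\sigma \nabla^2 f - \frac12 \phi'^2 |df|^2. \]
As $f$ is proper, the right side is negative outside the balls once $\phi'$ exceeds a suitable locally bounded function. We choose $\phi$ in this way. We also make its slope on each $I_k$ so large that Lemma \ref{insert} applies to the finitely many balls over $I_k$. The required models are given by Theorem \ref{models}.

Inserting the models yields an admissible metric on $M$. It is at least $g$ outside the balls of half the radius, whose closures are disjoint and compact. We may assume from the start that the concentric shell between the two radii has $g$-width at least $1$ in each $B_p$. A divergent path either meets only finitely many of the smaller balls, or crosses infinitely many shells. In both cases it has infinite length, so the metric is complete.
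\end{proof}

\begin{proof}[Proof of Theorem \ref{conformal}]
Suppose first that $\partial \Omega \neq \emptyset$. Shrink $U$, and choose $0 < \rho_0 < 1$ such that $\rho$ is smooth on $\{ 0 < \rho < 4 \rho_0 \}$ and $U \subset \{ \rho > 3 \rho_0 \}$. All these sets are taken in $\Omega$. Let $f$ be a Morse function on $\Omega$ with $f = - \rho$ for $\rho \leq 3 \rho_0$. Composing with a diffeomorphism supported in the connected set $\{ \rho > 3 \rho_0 \}$, we may assume that all critical points lie in $U$. We change $g$ inside $U$ so that they are standard.

By Theorem \ref{models} and Proposition \ref{morse}, for all large $N$ there is an admissible metric on $\{ \rho \geq \rho_0 \}$ which equals $e^{2Nf} g$ outside $U$. If $\partial \Omega = \emptyset$, the same construction applies on all of $\Omega$ and finishes the proof.

On $\{ 0 < \rho \leq \rho_0 \}$ we use the barrier $u = - N \rho + \phi(\rho)$. Here $\phi$ is a fixed smooth nonincreasing function which vanishes near $\rho_0$ and equals $- \log \rho$ on some interval $(0, \rho_1]$. Since the codimension is at most two,
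\[ \nabla^2 \rho \leq \rho^{-1} \vartheta \otimes \vartheta + C g \]
at each point, for a covector $\vartheta$ of length at most one. Put $\Lambda = N - \phi' \geq N$ and $\mu = |d\rho|_\sigma^2 \in [0, \frac12]$. By \eqref{law},
\[ e^{2u} K_{g_u}(\sigma) \leq C + C \Lambda + \frac{\Lambda}{2 \rho} - \mu \phi'' - (1 - \mu) \Lambda^2, \]
with $C$ independent of $N$.

For $\rho_1 \leq \rho \leq \rho_0$, the right side is at most $C' + C' \Lambda - \frac12 \Lambda^2$. For $\rho \leq \rho_1$ we have $\phi'' = \rho^{-2} \leq \Lambda^2$, so the right side is largest at $\mu = \frac12$. It is then at most
\[ C + C \Lambda + \frac{\Lambda}{2 \rho} - \frac{1}{2 \rho^2} - \frac{\Lambda^2}{2} \leq C + C \Lambda - \frac38 \Lambda^2. \]
Both bounds are negative for large $N$. The barrier agrees with $Nf$ near $\rho = \rho_0$, so we obtain an admissible metric $\tilde g$ on $\Omega$. Near $\partial \Omega$ we have $\tilde g = e^{-2N\rho} \rho^{-2} g$. Hence $\tilde g$ is complete and $\rho^2 \tilde g \rightarrow g$.
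\end{proof}

\end{document}
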